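\documentclass[onecolumn,english]{revtex4-1}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newcommand{\ep}{\varepsilon}
\newcommand{\HH}{\mathbb{H}}
\begin{document}

\title{Two-site Bose-Hubbard model with nonlinear tunneling: Bethe roots and their thermodynamic limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Bethe roots of the symmetric two-site Bose-Hubbard model with atom-pair tunneling are located analytically. For every particle number and every level, we count the roots on the real line and on the unit circle. We then determine all limits of the ground-state root distribution in the Josephson, phase-locking and self-trapping phases. The system leaves the Josephson phase exactly when this distribution reaches the point $-1$. In one part of the Josephson phase the distribution need not converge: it does so if and only if the couplings satisfy an explicit Diophantine condition. The condition holds almost everywhere and fails on a dense set. We also classify the limits for excited states, apart from at most three critical energies.
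\end{abstract}
\maketitle

\section{Introduction}

Two coupled bosonic modes account for Josephson oscillations and self-trapping of a condensate in a double well \cite{ALBIEZ}. At stronger interaction atoms also tunnel in pairs \cite{FOLLING,LIANG}. For symmetric wells this leads to the Hamiltonian
\begin{equation}
H=U(\hat n_1^2+\hat n_2^2)-\frac J2(\hat a_1^\dagger\hat a_2+\hat a_2^\dagger\hat a_1)
-\frac\Omega2(\hat a_1^{\dagger2}\hat a_2^2+\hat a_2^{\dagger2}\hat a_1^2),\label{H}
\end{equation}
where $\hat a_1,\hat a_2$ are canonical boson operators, $\hat n_i=\hat a_i^\dagger\hat a_i$ and $J>0$. We work with $n$ particles and use the couplings $\lambda=2nU/J$ and $\gamma=n\Omega/J$, which are held fixed as $n\to\infty$.

Rubeni, Links, Isaac and Foerster \cite{RLIF} obtained the phase diagram of (\ref{H}) and solved its Bethe ansatz equations numerically for $n\le12$, with $\gamma\le0<\lambda$. They found real ground-state roots which jump at level crossings, and proposed that the root profile is related to a quantum phase transition (QPT). They left open the extension to this model of the root-density analysis available for $\Omega=0$ \cite{LM}. The line $\gamma=\lambda$, on which all roots equal $\pm1$, was later solved in \cite{AIL}, so we take $\gamma\ne\lambda$.

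The closest earlier results concern the equivalent Lipkin-Meshkov-Glick model. Ribeiro, Vidal and Mosseri \cite{RVM} labelled the states by the number of roots on a line, using an oscillation theorem. Assuming an expansion in $1/n$, they obtained curves on which the roots accumulate. The functions $\varphi$ and $\rho$ below are equivalent to their leading-order solution. Lerma and Dukelsky \cite{LD} identified couplings at which several roots collapse to a point. They followed numerically the creation of complex pairs, and the spreading of the roots at the QPT. The positions of the level crossings are known from spin tunneling \cite{GARG}.

Here we give an exact count of the roots of every level, and then prove limit theorems without assuming an expansion. The assumption does in fact fail. If $\gamma>0$ and $2\gamma(\lambda+\gamma)>1$, a fraction
\[
2\kappa=1-[2\gamma(\lambda+\gamma)]^{-1/2}
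\]
of the ground-state roots can accumulate on any member of a continuous family of closed curves. The root distribution converges if and only if $|\cos\pi n\kappa|^{1/n}\to1$.

Such sensitivity to arithmetic is known for Laguerre and Jacobi polynomials with negative parameters \cite{KM,KMF}, where it is derived from orthogonality relations and a Riemann-Hilbert problem. Our polynomials solve a Heun equation containing an unknown eigenvalue, so we work with the differential equation itself. The use of subharmonic limits and quadratic differentials follows ideas in \cite{BR,MFR}.

Section II fixes the phases and energy ranges. Section III treats finite $n$, and Sec.~IV the thermodynamic limit. The consequences for the ground state are drawn in Sec.~V, and Sec.~VI is a summary.

\section{Classical analysis}

Put $S^+=\hat a_1^\dagger\hat a_2$, $S^-=\hat a_2^\dagger\hat a_1$ and $S^z=(\hat n_1-\hat n_2)/2$. Eliminating $(S^x)^2$ with the Casimir operator gives $H=Jh/2+\text{const}$, where
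\begin{equation}
h=\frac2n\left[a(S^y)^2+b(S^z)^2\right]-2S^x-s,\qquad
a=2\gamma,\quad b=\lambda+\gamma,\quad s=\frac{a+b}2,\quad c=\frac{b-a}2 .\label{h}
\end{equation}
A rotation about the $x$ axis exchanges $a$ and $b$. By this duality \cite{LD,AIL} we may assume $a<b$, that is $\gamma<\lambda$, unless stated otherwise.

Let $E$ denote an eigenvalue of $h$ and $\ep$ a limit of $E/n$. Write $\ep_a=(a+a^{-1})/2$ and $\ep_b=(b+b^{-1})/2$. Replacing $b$ by $a$ in the bracket of (\ref{h}) shows that $\ep\ge\min_{|x|\le1}[a(1-x^2)/2-x]$, and spin coherent states attain this bound. The ground state therefore falls into the familiar cases:
\begin{itemize}
\item $a>-1$: the Josephson phase, with $\ep=-1$;
\item $a<-1$: the phase-locking phase, with $\ep=\ep_a$. Its dual is the self-trapping phase.
\end{itemize}
Both expressions hold at the QPT $a=-1$. The same argument gives $\ep\le\ep_b$ for all states when $b>1$.

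The couplings with $a>0$ and $ab>1$ need special treatment. There $b>1$ and $1\le\ep_a<\ep_b$, and we divide the spectrum into three regions:
\begin{itemize}
\item region I: $-1\le\ep<\ep_a$ if $a\le1$, and $-1\le\ep<1$ if $a>1$;
\item region II: $1<\ep<\ep_a$, with $a>1$;
\item region III: $\ep_a<\ep<\ep_b$.
\end{itemize}

\section{Bethe ansatz solution}

As in \cite{EKS,RLIF}, represent states by polynomials $Q(u)$ of degree at most $n$. We choose signs so that $S^+=u^2\partial_u-nu$, $S^-=-\partial_u$ and $S^z=u\partial_u-n/2$. The Bethe roots are the $n$ zeros $v_l$ of an eigenpolynomial, a drop in degree being counted as a root at infinity. When finite and distinct they obey the equations of \cite{RLIF},
\[
n(1-v_l^2)-2(n-1)v_l(\lambda-\gamma v_l^2)=\left[2\lambda v_l^2-\gamma(1+v_l^4)\right]\sum_{i\ne l}\frac2{v_i-v_l}.
\]

Set $P(w)=(1+w)^nQ\bigl((1-w)/(1+w)\bigr)$. On $P$ we have $S^x=w\partial_w-n/2$ and $S^z=-[(1-w^2)\partial_w+nw]/2$, whence
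\begin{equation}
nh\,w^k=c(n-k)(n-k-1)w^{k+2}+[2sk(n-k)+n(n-2k)]w^k+ck(k-1)w^{k-2}.\label{tri}
\end{equation}
The parity of $k$ is conserved, and we always take eigenstates of definite parity. Then
\[
P(w)=w^\sigma R(t),\qquad t=w^2,\qquad n=2m+\sigma+\sigma',\qquad\sigma,\sigma'\in\{0,1\}.
\]
In each sector (\ref{tri}) is tridiagonal with positive off-diagonal entries. Its levels $E_0<\dots<E_m$ are thus simple, and the corresponding real polynomials $R_j$ have degree exactly $m$ and $R_j(0)\ne0$.

Each root $t$ of $R$ gives two Bethe roots $v^{\pm1}$, with $v=(1-\sqrt t)/(1+\sqrt t)$. They are real if $t>0$, lie on the unit circle if $t<0$, and are on neither if $t$ is not real. In addition there are $\sigma$ Bethe roots at $1$ and $\sigma'$ at $-1$.

The duality acts as $t\to-t$. A second symmetry, $P(w)\to w^nP(i/w)$, acts as
\begin{equation}
(a,b,E,j,t)\to(-b,-a,-E,m-j,-1/t).\label{refl}
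\end{equation}
It therefore suffices to treat $b\ge0$, which we do in this section and the next.

With $A(t)=ct^2-2st+c$, the eigenvalue problem (\ref{tri}) becomes
\begin{equation}
4tAR''+\left[(4\sigma+2)A-2tB\right]R'+\left[cn(n-1)t+n^2-nE-\sigma B\right]R=0,\qquad B=(n-1)A'+2n.\label{heun}
\end{equation}
For $a>0$ the zeros of $A$ are $t_{1,2}=(s\mp\sqrt{ab})/c$, with $0<t_1<1<t_2$. The Frobenius exponents are $\{0,p\}$ at $t_1$ and $\{0,n+1-p\}$ at $t_2$, where
\begin{equation}
p=\frac12+n\kappa,\qquad\kappa=\frac12\left(1-\frac1{\sqrt{ab}}\right).\label{p}
\end{equation}

\subsection{Roots at finite $n$}

\emph{Result 1.} The polynomial $R_j$ has exactly $j$ negative roots, all simple. The other roots are distributed as follows.
\begin{itemize}
\item If $a\le0$, they are positive and simple.
\item If $a>0$, let $\ell=\min\{m-j,\max(0,\lfloor p\rfloor)\}$. Exactly $m-j-\ell$ roots lie in $(0,t_1)$, and they are simple. If $p=\ell$, the last $\ell$ roots all equal $t_1$. Otherwise they are simple and consist of $\lfloor\ell/2\rfloor$ non-real conjugate pairs and, for odd $\ell$, one root in $(t_1,t_2)$.
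\end{itemize}
This is an analogue of the Hilbert-Klein count for Jacobi polynomials. For $a>0$ and $p<1$ it is of the classical Stieltjes type \cite{SZEGO}.

To prove it, scale $(a,b)$ by $\tau\in(0,1]$. The zeros of $A$ stay fixed and the monic $R_j$ depends analytically on $\tau$. For $a>0$, $p$ increases with $\tau$ from $-\infty$.

Put $w=y\sqrt{\tau c/n}$ in (\ref{tri}). As $\tau\to0$, $h$ tends to $\partial_y^2-2y\partial_y+n$. This operator has simple eigenvalues $n-2k$, and its eigenfunctions are the Hermite polynomials, whose zeros are real and simple. Level $j$ corresponds to $k=\sigma+2(m-j)$. Hence for small $\tau$ there are $m-j$ small positive simple roots. By (\ref{refl}) there are also $j$ large negative simple roots.

As $\tau$ grows no root passes through $0$ or $\infty$. Roots can enter or leave the real axis only through a multiple root, which by (\ref{heun}) must be a real zero of $A$. If $ab<0$ there is no such zero. If $ab=0$, $A$ has a double zero at which the coefficient of $R'$ does not vanish, and comparing orders in (\ref{heun}) shows that $R\ne0$ there. If $a>0$, then $R(t_2)\ne0$ because $n+1-p>m$, while a root at $t_1$ must have order exactly $p$. This proves the claims about negative roots and about $a\le0$. It remains to see what happens as $p$ crosses an integer $q\in\{1,\dots,m\}$.

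Let $x=t-t_1$. By (\ref{heun}), $nh$ is tridiagonal in the basis $x^k$, and the coefficient of $x^{k-1}$ in $nh\,x^k$ is
\[
l_k=8\sqrt{ab}\,t_1\,k(p-k).
\]
At $p=q$ the multiples of $x^q$ form an invariant subspace, which contains $m+1-q$ of the $R_j$. Since $R_j$ has $j$ negative roots, these are precisely $R_0,\dots,R_{m-q}$. The other levels have no root at $t_1$, so their counts do not change. It also follows that the leading $q\times q$ block $T$ of the matrix has eigenvalues $nE_{m-q+1},\dots,nE_m$.

Take $j\le m-q$ and $p=q+\delta$ with $\delta$ small, and normalize $R_j=\sum r_kx^k$ by $r_q=1$. The matrix $nE_j-T$ is invertible, and its determinant has sign $(-1)^q$. The first $q$ eigenvalue equations and Cramer's rule give $r_k=O(\delta)$ for $k<q$, and
\[
r_0=\frac{l_1\cdots l_q}{\det(nE_j-T)}=(-1)^qK\delta+o(\delta),\qquad K>0 .
\]
After rescaling by $|\delta|^{1/q}$, the $q$ roots near $t_1$ therefore approach the simple roots of $(t_1-t)^q=-K\delta$. For $\delta<0$ one of them is real and to the left of $t_1$, and another is real and to the right if $q$ is even. For $\delta>0$ none is real and to the left, and one is real and to the right if $q$ is odd. All others are non-real. The number of roots in $(0,t_1)$ thus drops by one, and the number in $(t_1,t_2)$ changes from $(q-1)\bmod2$ to $q\bmod2$. Induction on $q$ completes the proof.

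\section{Thermodynamic limit}

Consider any sequence of eigenstates with $n\to\infty$ and $E/n\to\ep$. Let $\mu_n$ give weight $2/n$ to each root of $R$. We study its weak limits on the Riemann sphere, which are probability measures. In identifying a limit we may pass to subsequences freely.

Divide (\ref{heun}) by $4tA$, call the coefficient of $R'$ then $-nf_n$, and put $\psi=R\exp(-\frac n2\int f_n\,dt)$. This gives
\begin{equation}
\psi''=\frac{n^2}4\varphi_n\psi,\qquad\text{or}\qquad z^2+\frac2nz'=\varphi_n\quad\text{for}\quad z=\frac{2\psi'}{n\psi}.\label{normal}
\end{equation}
Locally uniformly away from the zeros of $tA$,
\begin{equation}
f_n\to f=\frac{ct-s+1}{A},\qquad\varphi_n\to\varphi=f^2-\frac{ct+1-\ep}{tA}=\frac{D}{tA^2},\label{phi}
\end{equation}
where
\begin{equation}
D(t)=c(1+\ep)t^2+(1+ab-2s\ep)t-c(1-\ep).\label{D}
\end{equation}
For $a>0$ one has $f=\kappa/(t-t_1)+(1-\kappa)/(t-t_2)$.

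We call the real intervals on which $\varphi<0$ \emph{bands}. Put $\rho=\sqrt{-\varphi}/\pi$ on them and $\rho=0$ elsewhere. Locally define
\[
\zeta=X+iY=\int\sqrt\varphi\,dt .
\]
A \emph{level curve} $\Gamma$ is a curve on which $X$ is constant, and $\omega_\Gamma$ is the measure $|\sqrt\varphi\,dt|/\pi$ on it. Distances along real intervals with $\varphi>0$ will be measured by $X$.

\emph{Result 2.} If $ab\le1$, or if $a>0$ and $j=m$, then $\mu_n\to\rho\,dt$. For $a>0$ and $ab>1$ the limits are as follows.
\begin{itemize}
\item Region I. The largest zero $t_+$ of $D$ lies in $(0,t_1)$. For $0\le r<\infty$ there is a closed level curve $\Gamma_r$ around $t_1$ which meets $[t_+,t_1)$ at distance $r$ from $t_+$. Its measure $\omega_r$ has mass $2\kappa$. Put $\omega_\infty=2\kappa\delta_{t_1}$. Then, for $0\le r\le\infty$,
\begin{equation}
|\sin\pi p|^{1/n}\to e^{-r}\quad\Longrightarrow\quad\mu_n\to\rho\,dt+\omega_r .\label{main}
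\end{equation}
\item Region II. $D$ has zeros $t_-<t_+<0$, at a distance $L$ from each other. If $|\cos\pi p|^{1/n}\to e^{-r}$, every limit is $\rho\,dt+\omega_\Gamma$, where $\Gamma$ is a closed level curve meeting $[t_-,t_+]$ at distance $\min(r,L/2)$ from one of its ends.
\item Region III. $D$ has two non-real zeros, and $\mu_n\to\rho\,dt+\omega_\Gamma$, where $\Gamma$ is the unique level curve joining them through $(t_1,t_2)$.
\end{itemize}

We first check the positions of the zeros. We have $D(t_1)>0$, because $\varphi\sim\kappa^2/(t-t_1)^2$. For $-1\le\ep<1$, $D(0)<0$ and the coefficient of $t^2$ is non-negative. So there is exactly one positive zero, which is simple and lies in $(0,t_1)$. The discriminant of $D$ is $4ab(\ep-\ep_a)(\ep-\ep_b)$, which settles region III. At $\ep=1$ the zeros are $0$ and $(1-a)(b-1)/2c$. For $1<\ep<\ep_a$ they are real, distinct and of equal sign, and cannot cross $0$ or $t_1$. By continuity both lie in $(0,t_1)$ if $a<1$, and both are negative if $a>1$.

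\subsection{Real roots}

In the first case of Result 2 all roots are real, by Result 1. If $\mu_n\to\mu$, then $2R'/nR$ converges to $g(t)=\int d\mu(x)/(t-x)$ locally uniformly in the upper half-plane $\HH$, together with its derivative. By (\ref{normal}), $(g-f)^2=\varphi$, that is
\begin{equation}
g(2f-g)=\frac{ct+1-\ep}{tA}.\label{g}
\end{equation}
Stieltjes inversion gives $\mu=\rho\,dt$ away from $0$, $\infty$ and the real zeros of $A$.

An atom of mass $M>0$ at $t_0$ would give $g\sim M/(t-t_0)$ as $t\to t_0$ vertically. At $t_0=0$, or at a double zero of $A$, the left side of (\ref{g}) would then be more singular than the right. At $t_1$ and $t_2$, (\ref{g}) forces $M=2\kappa$ and $M=2-2\kappa>1$ respectively. The second is impossible. So is the first, since $\kappa\le0$ when $ab\le1$, and all roots are negative when $j=m$. Finally, letting $t\to i\infty$ in (\ref{g}) gives $\mu(\mathbb R)(2-\mu(\mathbb R))=1$, so no mass escapes to infinity.

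\subsection{Asymptotics of solutions}

For the rest of this section $a>0$ and $ab>1$, so that $0<\kappa<1/2$. Write $\|\psi\|=|\psi|+|\psi'|/n$. Let $\psi$ be any sequence of solutions of (\ref{normal}) whose moduli are single-valued in a domain avoiding $0,t_1,t_2$, with $\log\|\psi\|=o(n)$ at one point. Along a subsequence the following hold.
\begin{itemize}
\item[(a)] $\frac2n\log\|\psi\|$ converges locally uniformly to a subharmonic function $V$. Near a point where $\varphi\ne0$, $V$ equals $X$, $-X$ or $|X-X_0|$, up to a constant. Moreover $z\to(dV/dX)\sqrt\varphi$ almost everywhere.
\item[(b)] The zeros, with weight $2/n$, converge to the measures $\omega_\Gamma$ on the level curves along which $V$ has a corner. If $|\psi|$ is symmetric under complex conjugation, every band is such a curve.
\item[(c)] For two sequences with limits $V$ and $\tilde V$, the Wronskian obeys $\frac2n\log|W|\le V+\tilde V+o(1)$ at every point. Equality holds where the slopes of $V$ and $\tilde V$ are opposite.
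\end{itemize}

We use the following compactness theorem (\cite{HORM}, Theorems 3.2.12 and 3.2.13). A sequence of subharmonic functions on a domain, locally uniformly bounded above, either tends to $-\infty$ locally uniformly or has a subsequence converging in $L^1_{\rm loc}$ to a subharmonic function. In the latter case the first derivatives also converge in $L^1_{\rm loc}$.

By (\ref{normal}), the functions $\frac2n\log\|\psi\|$ are uniformly Lipschitz on compact sets, which gives a locally Lipschitz limit $V$. The theorem applies to $\frac2n\log|\psi|$, and Cauchy's estimate for $\psi'$ excludes the limit $-\infty$. We may thus assume that $\frac2n\log|\psi|$ and $z$ converge in $L^1_{\rm loc}$ and almost everywhere. Since $\|\psi\|=|\psi|(1+|z|/2)$, their limits are $V$ and $2\partial_tV$. The weighted zeros converge to $\Delta V/2\pi$, so a compact set contains $O(n)$ of them.

Locally $z$ is $\frac2n\sum(t-x_i)^{-1}$, summed over nearby zeros $x_i$, plus a uniformly bounded analytic function. Remove discs of radius $1/n$ about the zeros. Their total area is $O(1/n)$, and the integral of $|z'|/n$ over the remainder is $O(n^{-1}\log n)$. Hence $z'/n\to0$ in measure, and (\ref{normal}) gives $(2\partial_tV)^2=\varphi$ almost everywhere. In the coordinate $\zeta$ this says $V_Y=0$ and $V_X=\pm1$. A subharmonic function of $X$ alone is convex, which proves (a).

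In particular $V$ is constant on level curves, and a corner persists along its level curve. Taking the Laplacian gives (b): there are no atoms because $V$ is continuous, and across a band a symmetric $V$ is even in $X$. Statement (c) follows from $|W|\le n\|\psi\|\|\tilde\psi\|$ and $W=\frac n2\psi\tilde\psi(\tilde z-z)$.

We also need the standard stability of a growing WKB solution.
\begin{itemize}
\item[(d)] Let a compact path avoid the zeros of $tAD$, and let its image under $\zeta$ be polygonal with $X$ strictly increasing. If $z=\sqrt\varphi+o(1)$ at the initial point, this holds uniformly on the path. If the path ends on a band, then at the endpoint $\|{\rm Im}(e^{i\vartheta}\psi)\|\asymp|\psi|$ uniformly in real $\vartheta$, and $|{\rm Im}(\bar\psi\psi')|\asymp n|\psi|^2$.
\end{itemize}
Here $\asymp$ means that the ratio lies between positive constants. To see (d), put $\xi=z/\sqrt\varphi-1$. For $|\xi|\le1$, (\ref{normal}) gives $d\xi/d\zeta=-n[\xi+\xi^2/2+o(1)]$. So for large $n$, $|\xi|$ decreases whenever it reaches any fixed small value. The last assertions hold because $\sqrt\varphi$ is imaginary and nonzero on a band.

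From now on $\psi$ denotes the solution built from $R$, and $V$ is its limit on $\mathbb C\setminus\{0,t_1,t_2\}$. With $R$ suitably normalized, $\frac2n\log|R|$ tends to
\begin{equation}
\Phi=V+\kappa\log|t-t_1|+(1-\kappa)\log|t-t_2|.\label{Phi}
\end{equation}
By the maximum principle and the compactness theorem this holds in $L^1_{\rm loc}(\mathbb C)$. So $\mu=\Delta\Phi/2\pi$ in the whole finite plane.

\subsection{Region I}

Take $\sqrt\varphi$ in $\HH$ to be positive on $(t_+,t_1)$, and $\zeta(t_+)=0$. The residues of $\sqrt\varphi$ at $t_1$ and $t_2$ are $-\kappa$ and $1-\kappa$. Hence
\[
Y=0\ \text{ on }(t_+,t_1),\qquad Y=\pi\kappa\ \text{ on }(t_1,t_2),\qquad Y=-\pi(1-2\kappa)\ \text{ on }(t_2,\infty),
\]
with $X\to+\infty$ at $t_1$ and $X\to-\infty$ at $t_2$. Moving left along the real axis, $\arg\sqrt\varphi$ gains $\pi/2$ at each zero of $D$ and loses $\pi/2$ at $0$. On $(-\infty,t_+)$ it therefore takes only the values $0,\pi/2,\pi$, and $dY/dt=\pi\rho$. Since $\sqrt\varphi=O(|t|^{-3/2})$, $\zeta$ is continuous at infinity, and
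\begin{equation}
\int\rho\,dt=1-2\kappa .\label{mass}
\end{equation}

The image of $(-\infty,t_+]$ is a staircase, monotone in $Y$, whose last piece rises vertically to $0$. By the argument principle $\zeta$ maps $\HH$ conformally onto a polygon. It consists of the strip $0<Y<\pi\kappa$ and the part of $-\pi(1-2\kappa)<Y\le0$ to the left of the staircase. The preimage of the segment $X=r$, $0\le Y\le\pi\kappa$, together with its mirror image, is the closed curve $\Gamma_r$. Its mass is $2\kappa$.

Fix $x_0>0$ inside the band ending at $t_+$. For large $n$, Sturm comparison gives $R$ a real root near $x_0$. If $p$ is an integer, Result 1 then shows that $R$ has a $p$-fold root at $t_1$. Together with (b) and (\ref{mass}) this proves (\ref{main}) along such $n$. We may thus suppose that $p$ is never an integer.

In the plane cut along $(-\infty,0]$ and $[t_2,\infty)$, $\psi$ is $(t_1-t)^{(1-p)/2}$ times an analytic function. Let $\eta$ be the solution equal to $(t_1-t)^{(1+p)/2}$ times an analytic function. Take both real on $(0,t_1)$. We compute their Wronskian in two ways.

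First, the segment from $-1+i\pi\kappa$ to $\zeta(x_0)$ lies in the polygon. Its preimage runs from a point of $(t_1,t_2)$ to $x_0$, with $X$ increasing. Let $\chi$ be a solution with $z=\sqrt\varphi$ at the initial point. This value is real, so $\chi$ is a constant multiple of a solution that is real on $(t_1,t_2)$. Continuing through $\HH$ and adjusting the constant, we obtain
\[
\chi=\alpha e^{-i\pi p/2}\psi+\beta e^{i\pi p/2}\eta,\qquad\alpha,\beta\in\mathbb R,\qquad|\chi(x_0)|=1 .
\]
On $(0,t_1)$ this gives
\[
{\rm Im}(e^{-i\pi p/2}\chi)=-\alpha\sin(\pi p)\,\psi,\qquad{\rm Im}(e^{i\pi p/2}\chi)=\beta\sin(\pi p)\,\eta .
\]
By (d) both left sides have norm $\asymp1$ at $x_0$. Renormalize $\psi$ and $\eta$ to equal them. Then
\begin{equation}
|W(\psi,\eta)|=|\sin\pi p|\,|{\rm Im}(\bar\chi\chi')|\asymp n|\sin\pi p| .\label{W}
\end{equation}

Second, let $V$ and $\tilde V$ be the limits belonging to $\psi$ and $\eta$. Both vanish at $x_0$, and by (b) both equal $|X|=-X$ near $x_0$ in $\HH$. They are constant on vertical segments of the polygon. On the strip $0<Y<\pi\kappa$ they are therefore convex functions of $X$ with slopes $\pm1$, equal to $-X$ for $X\le0$. Hence
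\[
V=|X-r'|-r'\quad\text{for some }r'\in[0,\infty],
\]
where $r'=\infty$ means $V=-X$. The same form holds for $\tilde V$. However, the maximum principle for the analytic factor of $\eta$ shows that $\tilde V-\kappa\log|t-t_1|$ is bounded above near $t_1$. As $X=-\kappa\log|t-t_1|+O(1)$, this forces $\tilde V=-X$.

Thus $V+\tilde V=-2\min(X,r')$, and the slopes are opposite for $X>r'$. By (c), $\frac1n\log|W|\to-r'$. This includes the case $r'=\infty$, where the inequality in (c) suffices. Comparison with (\ref{W}) gives $r'=r$.

For $r<\infty$, (b) gives $\mu\ge\rho\,dt+\omega_r$. For $r=\infty$ the same holds, since (\ref{Phi}) gives $\Phi=2\kappa\log|t-t_1|+O(1)$ near $t_1$. Both sides have mass one by (\ref{mass}), so they are equal. This proves (\ref{main}).

\subsection{Regions II and III}

Now $\varphi>0$ on the positive axis, and bands end at $0$ and at $\infty$. Near these points $\zeta$ behaves like $t^{1/2}$ and $t^{-1/2}$, so the level curves wrap around the ends of the bands. By (b), $V$ increases away from the bands. By convexity it goes on increasing along the whole real path from $0$ to $t_1$, and from $+\infty$ to $t_2$. The level curves near $t_1$ and $t_2$ are closed, so $V\to+\infty$ at both points. Hence $V$ has exactly one corner on the positive axis, at some $x_1\in(t_1,t_2)$. Also $\Phi$ is bounded near $0,t_1,t_2$ and equals $\log|t|+O(1)$ at infinity, so $\mu$ has no mass at these four points.

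Away from the zeros of $D$, the corners in $\HH$ form a closed set which is locally a single arc. They cannot enclose a region free of singular points, even together with their mirror images. Indeed, $V$ would be constant on the boundary and larger just inside, against the maximum principle. The arcs can end only at $x_1$, where exactly one of them ends, and on $[t_-,t_+]$ in region II or at the zero of $D$ in region III. So there is exactly one arc in $\HH$, and it starts at $x_1$. Its union with its mirror image is $\Gamma$, and $\mu=\rho\,dt+\omega_\Gamma$.

In region III, two level curves from the zero of $D$ to $(t_1,t_2)$ would bound a triangle in which $X$ is single-valued. This is impossible, since $X$ is strictly monotone on $(t_1,t_2)$. So $\Gamma$ is unique.

In region II it remains to locate $\Gamma$. Take $\sqrt\varphi>0$ on $(0,t_1)$ and $\zeta(0)=0$. Let $M_1$ and $M_2$ be the masses of the bands $(t_+,0)$ and $(-\infty,t_-)$. Following the real axis as before gives $M_2-M_1=1-2\kappa$. Since $M_1+M_2<1$, we have $M_1<\kappa$. The image of $\HH$ is then the polygon
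\[
\{X>0,\ 0<Y<\pi\kappa\}\cup\{-L\le X\le0,\ \pi M_1<Y<\pi\kappa\}\cup\{X<-L,\ -\pi(1-2\kappa)<Y<\pi\kappa\}.
\]
The two bands lie on $X=0$ and $X=-L$. We may normalize $\psi$ so that $V=|X+d|$, with $0\le d\le L$.

Let $y_1$ and $y_2$ solve (\ref{heun}) with the positive exponent at $t_1$ and $t_2$ respectively. Take them real on $(t_1,t_2)$ and continue them through $\HH$. Then $e^{-i\pi p}y_1$ is real on $(0,t_1)$, and $e^{-i\pi p}y_2$ is real on $(t_2,\infty)$. At both $0$ and $\infty$, one Frobenius solution is $R$. The other has a half-odd-integer exponent, and so is imaginary on the negative axis. Consequently
\[
{\rm Re}(e^{-i\pi p}y_i)=C_iR\quad\text{for }t<0,
\]
with real constants $C_i$. Let $\eta_i$ be the corresponding solutions of (\ref{normal}). The three solutions satisfy
\[
W(\eta_1,\eta_2)R+W(\eta_2,\psi)y_1+W(\psi,\eta_1)y_2=0,
\]
and the three Wronskians are real up to a common phase. Removing this phase, multiplying by $e^{-i\pi p}$ and taking real parts for $t<0$ gives
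\begin{equation}
W(\eta_1,\eta_2)\cos\pi p+W(\eta_2,\psi)C_1+W(\psi,\eta_1)C_2=0 .\label{three}
\end{equation}

The argument used for $\eta$ in region I shows that, suitably normalized, $\eta_1$ has the limit $-X$ near $t_1$ and $\eta_2$ has the limit $X$ near $t_2$. By (a) and (d), with the sign of $\sqrt\varphi$ reversed for $\eta_1$, these limits extend to the adjacent band and to the middle rectangle. Then (c) gives
\[
|W(\eta_1,\eta_2)|=e^{o(n)},\qquad|W(\psi,\eta_1)|=e^{nd/2+o(n)},\qquad|W(\eta_2,\psi)|=e^{-nd/2+o(n)}.
\]
By (d), $|C_i|\asymp\|\eta_i\|/\|\psi\|$ at a point of the adjacent band. So $|C_1|=e^{-nd/2+o(n)}$ and $|C_2|=e^{n(d/2-L)+o(n)}$, and (\ref{three}) becomes
\[
\cos\pi p=\pm e^{-nd+o(n)}\pm e^{-n(L-d)+o(n)}.
\]
If $d\ne L/2$ this gives $r=\min(d,L-d)$, and if $d=L/2$ it gives $r\ge L/2$. The proof of Result 2 is complete. The two alternatives at $r=0$ agree with the two kinds of states noted in \cite{RVM} for this energy range.

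\section{Ground state and phase transitions}

The ground state has $j=0$ in its sector. For $b<0$, (\ref{refl}) maps it to a level with $a>0$ and $j=m$. Results 1 and 2 therefore cover it for all couplings.

\subsection{Root densities}

Let $\gamma<\lambda$. For $\gamma\le0$, Result 1 shows that the ground-state Bethe roots are real and distinct for every $n$, with infinity counted as real. This proves the observation of \cite{RLIF}. For $\gamma>0$ and $n\ge5$ they are real and distinct if and only if $p<2$, that is
\[
2\gamma(\lambda+\gamma)<\frac{n^2}{(n-3)^2}.
\]
For $\gamma>\lambda$ the unit circle replaces the real line, and the two cases are $\lambda+\gamma\le0$ and $\lambda+\gamma>0$.

At the ground-state energy, (\ref{D}) reduces to $D=(1+a)(1+b)t-2c$ in the Josephson phase and to $D=c[(1+a)t+a-1]^2/(2a)$ in the phase-locking phase. Give each Bethe root the weight $1/n$ and change variables from $t$ to $v$. The band densities on the real line are
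\begin{align}
\varrho_{\rm J}(v)&=\frac{|1+v|\sqrt{[(\lambda-\gamma)(1+v)^2-(1+2\gamma)(1+\lambda+\gamma)(1-v)^2]_+}}{2\pi[2\lambda v^2-\gamma(1+v^4)]},\\
\varrho_{\rm PL}(v)&=\sqrt{\frac{\lambda-\gamma}{2|\gamma|}}\;\frac{|\gamma|(1+v^2)+v}{\pi[2\lambda v^2-\gamma(1+v^4)]},\label{PL}
\end{align}
where $[x]_+=\max(x,0)$. For $\gamma>\lambda$ put $v=e^{i\vartheta}$ with $|\vartheta|\le\pi$. Duality gives the densities in $\vartheta$ for the Josephson and self-trapping phases,
\begin{align}
\tilde\varrho_{\rm J}(\vartheta)&=\frac{\cos\frac\vartheta2\sqrt{[(\gamma-\lambda)\cos^2\frac\vartheta2-(1+2\gamma)(1+\lambda+\gamma)\sin^2\frac\vartheta2]_+}}{\pi(\gamma\cos2\vartheta-\lambda)},\\
\varrho_{\rm ST}(\vartheta)&=\sqrt{\frac{\gamma-\lambda}{|\lambda+\gamma|}}\;\frac{|\lambda+\gamma|+\cos\vartheta}{2\pi(\gamma\cos2\vartheta-\lambda)}.
\end{align}
Table \ref{tab} lists the complete limits.

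\begin{table}[h]
\begin{ruledtabular}
\begin{tabular}{lll}
Couplings & Limit & Convergence\\ \hline
Phase-locking & $\varrho_{\rm PL}$ & always\\
Self-trapping & $\varrho_{\rm ST}$ & always\\
Josephson, $2\gamma(\lambda+\gamma)\le1$ & $\varrho_{\rm J}$ or $\tilde\varrho_{\rm J}$ & always\\
Josephson, $2\gamma(\lambda+\gamma)>1$ & $\varrho_{\rm J}$ or $\tilde\varrho_{\rm J}$, plus the image of $\omega_r$ & if and only if (\ref{dio}) holds
\end{tabular}
\end{ruledtabular}
\caption{\label{tab}Limits of the ground-state Bethe root distribution for $\gamma\ne\lambda$.}
\end{table}

The relation between the roots and the QPT can now be made precise. Inside the Josephson phase every limit has bounded support in $t$, and so avoids $v=-1$. On its boundary, and in both other phases, the support contains $v=-1$. The density there serves as an order parameter:
\[
\varrho_{\rm PL}(-1)=\frac{2|\gamma|-1}{2\pi\sqrt{2|\gamma|(\lambda-\gamma)}},\qquad
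\varrho_{\rm ST}(\pi)=\frac{|\lambda+\gamma|-1}{2\pi\sqrt{|\lambda+\gamma|(\gamma-\lambda)}} .
\]

The jumps reported in \cite{RLIF} have a different origin. They are crossings between the parity sectors, which occur for $a,b<0$ at $\sqrt{ab}=n/(n+1-2q)$ with integer $1\le q\le n/2$ \cite{GARG}. For $n=4$ and $\lambda=2$ this gives $\gamma=-1-\sqrt{17}/3\approx-2.37$ and $\gamma=-4$, close to the reported $-2.38$ and $-4.01$. The limit (\ref{PL}) holds whichever sector contains the ground state, so the jumps leave no trace in it.

\subsection{Absence of a limiting distribution}

Let $\gamma>0$ and $2\gamma(\lambda+\gamma)>1$. By (\ref{p}), $|\sin\pi p|=|\cos\pi n\kappa|$. Distinct $r$ give distinct $\omega_r$. By (\ref{main}), the limit points of the ground-state distribution therefore correspond one-to-one to the limit points in $[0,\infty]$ of
\[
r_n=-\frac1n\log|\cos\pi n\kappa| .
\]
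Zero is always among them, because $|\cos\pi n\kappa|+|\cos\pi(n+1)\kappa|\ge\sin\pi\kappa>0$. Hence the distribution converges if and only if
\begin{equation}
\lim_{n\to\infty}|\cos\pi n\kappa|^{1/n}=1 .\label{dio}
\end{equation}

For $\delta>0$ the set of $\kappa$ with $r_n>\delta$ has measure $O(e^{-\delta n})$. By the Borel-Cantelli lemma, (\ref{dio}) holds for almost every $\kappa$. It fails whenever $\kappa$ is rational with even reduced denominator. Moreover, for any $N$ and any open interval $I\subset(0,\infty)$, the set of $\kappa$ with $r_n\in I$ for some $n>N$ is open and dense. Intersect these sets over all $N$ and all $I$ with rational endpoints. By Baire's theorem, on a dense $G_\delta$ set of $\kappa$ \emph{every} $r\in[0,\infty]$ occurs as a limit.

As an example take $\gamma=1/2$ and $\lambda=7/2$, so that $\kappa=1/4$ and $t_1=1/3$. For $n\equiv2\pmod4$, exactly $(n+2)/4$ Bethe roots sit at each of the points $2\pm\sqrt3$. Along all other $n$, half of the roots spread over two closed curves around these points. The energy density is $\ep=-1$ in both cases.

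\section{Summary}

We have counted the Bethe roots on the real line and on the unit circle for every level of (\ref{H}) and every particle number, and found all limits of the ground-state distribution. The QPT out of the Josephson phase occurs when the distribution reaches $v=-1$. A macroscopic change of the roots need not signal a transition, however. Closed curves appear at $2\gamma(\lambda+\gamma)=1$, inside the Josephson phase, and beyond this line a limiting distribution exists only under the condition (\ref{dio}).

For excited states the limits have been found at all energies when $2\gamma(\lambda+\gamma)\le1$, and otherwise at all but at most three. Those critical energies, the choice between the two curves in region II for a given level, and asymmetric wells are not treated here.

\begin{thebibliography}{99}
\bibitem{ALBIEZ} M. Albiez \emph{et al.}, Phys. Rev. Lett. \textbf{95}, 010402 (2005).
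\bibitem{FOLLING} S. F\"olling \emph{et al.}, Nature \textbf{448}, 1029 (2007).
\bibitem{LIANG} J.-Q. Liang, J.-L. Liu, W.-D. Li and Z.-J. Li, Phys. Rev. A \textbf{79}, 033617 (2009).
\bibitem{RLIF} D. Rubeni, J. Links, P. S. Isaac and A. Foerster, Phys. Rev. A \textbf{95}, 043607 (2017), arXiv:1606.08816.
\bibitem{LM} J. Links and I. Marquette, J. Phys. A \textbf{48}, 045204 (2015).
\bibitem{AIL} D. Agboola, P. S. Isaac and J. Links, arXiv:1802.02044.
\bibitem{RVM} P. Ribeiro, J. Vidal and R. Mosseri, Phys. Rev. Lett. \textbf{99}, 050402 (2007); Phys. Rev. E \textbf{78}, 021106 (2008).
\bibitem{LD} S. Lerma H. and J. Dukelsky, Nucl. Phys. B \textbf{870}, 421 (2013).
\bibitem{GARG} A. Garg, Europhys. Lett. \textbf{22}, 205 (1993); E. Ke\c{c}ecio\u{g}lu and A. Garg, Phys. Rev. B \textbf{63}, 064422 (2001).
\bibitem{KM} A. B. J. Kuijlaars and K. T-R McLaughlin, Constr. Approx. \textbf{20}, 497 (2004).
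\bibitem{KMF} A. B. J. Kuijlaars and A. Mart\'inez-Finkelshtein, J. Anal. Math. \textbf{94}, 195 (2004).
\bibitem{BR} T. Bergkvist and H. Rullg{\aa}rd, Math. Res. Lett. \textbf{9}, 153 (2002).
\bibitem{MFR} A. Mart\'inez-Finkelshtein and E. A. Rakhmanov, Commun. Math. Phys. \textbf{302}, 53 (2011).
\bibitem{EKS} V. Z. Enol'skii, V. B. Kuznetsov and M. Salerno, Physica D \textbf{68}, 138 (1993).
\bibitem{SZEGO} G. Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed. (AMS, Providence, 1975), Secs. 6.72 and 6.8.
\bibitem{HORM} L. H\"ormander, \emph{Notions of Convexity} (Birkh\"auser, Boston, 1994).
\end{thebibliography}

\end{document}
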